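\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
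\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On Rigid Singularities of Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X(w)$ be a Schubert variety in $\GL_n/B$. A point of $X(w)$ is rigid if its local ring has no nontrivial first-order deformation. Rigidity had been decided for generic determinantal varieties by Svanes and for toric matrix Schubert varieties by Portakal. We decide it at every point of every $X(w)$: the non-rigid locus is the union of those components of the singular locus whose generic singularity is a quadric cone. This classifies the rigid Kazhdan--Lusztig varieties, matrix Schubert varieties, and orbit closures of type $A$ quivers. We also show that the tangent sheaf of $X(w)$ has no higher cohomology. The proofs put the vector fields on $X(w)$ in triangular form and compute the ideals of leading coefficients from Bruhat pictures.
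\end{abstract}

\maketitle

{\footnotesize
\noindent MSC2020: 14M15, 14B07, 13D10, 05E14\par
\noindent Key Words and Phrases: Schubert varieties, rigid singularities, cotangent cohomology, Bruhat order\par}

\section{Introduction}

Write $G=\GL_n(\C)$ and let $B$ be the upper triangular subgroup. For $w\in S_n$, the Schubert variety $X(w)\subseteq G/B$ is the closure of the $B$-orbit $C(w)$ of the point $e_w=wB/B$. All Schubert varieties are normal and Cohen--Macaulay \cite{Ram}, but their finer local properties depend on $w$ and on the point. Lakshmibai--Sandhya \cite{LSa} determined which $X(w)$ are smooth, and the components of the singular locus were found in \cite{BW,Cor,KLR,Man1}. Cortez \cite{Cor} and Manivel \cite{Man2} showed that the transverse singularity at a general point of such a component is either a quadric cone or a cone of matrices of rank at most one. Woo--Yong \cite{WY,WYsurvey} posed the general problem of locating, for a given local property, the points of $X(w)$ at which it holds.

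We solve this problem for rigidity. The first-order deformations of the local rings of a variety $X$ are classified by the stalks of
\[
\cT^1_X=\mathcal Ext^1(\Omega_X,\cO_X).
\]
We say that $X$ is \emph{rigid at $x$} if $\cT^1_{X,x}=0$. An affine variety is \emph{rigid} if this holds at every point. The first known rigid singularities were Schubert singularities. Grauert--Kerner \cite{GK} and Kleiman--Landolfi \cite{KlL} treated cones of rank one matrices, and Svanes \cite{Sva} proved that a generic determinantal variety is rigid unless it is a singular hypersurface; see also \cite[Section 15]{BV}. More recently, Portakal \cite{Por} classified the rigid toric matrix Schubert varieties. These arguments rely on a large reductive group of symmetries or on toric deformation theory, and they leave the general case open.

\begin{problem}
For which $v\preceq w$ is $X(w)$ rigid at $e_v$? In particular, which matrix Schubert varieties are rigid?
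\end{problem}

The answer involves the following pairs of permutations, in one-line notation:
\begin{equation}\label{eq:patterns}
\begin{gathered}
\big([2,1,4,3],\ [4,2,3,1]\big),\\
\big([1,l+3,l+2,\dots,2,l+4],\ [l+3,l+4,l+2,\dots,3,1,2]\big)\qquad(l\geq0).
\end{gathered}
\end{equation}
The second family begins with $(1324,3412)$ and $(14325,45312)$. We call $v$ a \emph{quadric point} of $w$ if one of these pairs $(v^0,w^0)$ embeds in $(v,w)$ as an interval pattern \cite{WY}. This means that $v$ and $w$ have the patterns $v^0$ and $w^0$ on a common set of positions, that they agree elsewhere, and that $\ell(w)-\ell(v)=\ell(w^0)-\ell(v^0)$. Quadric points index the singular components whose generic singularity is a quadric cone.

\begin{theorem}\label{thm:main}
The associated points of $\cT^1_{X(w)}$ are the generic points of the subvarieties $X(u)$, where $u$ runs over the quadric points of $w$. In particular, for $v\preceq w$, the variety $X(w)$ is rigid at $e_v$ if and only if $w$ has no quadric point $u\succeq v$.
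\end{theorem}

It is easy to see that $X(w)$ is not rigid below a quadric point. The content of the theorem is that no further deformations appear on the deeper strata, where no list of local models is available.

\begin{corollary}\label{cor:affine}
Let $Y$ be a Kazhdan--Lusztig variety of type $A$, a matrix Schubert variety, or an orbit closure of representations of a quiver of type $A$. Then $Y$ is rigid if and only if there is no component of its singular locus along which it generically has a hypersurface singularity. The matrix Schubert variety of $u\in S_n$ is rigid if and only if $w_0(u\times 1_n)\in S_{2n}$ has no quadric point, where $w_0\in S_{2n}$ is the longest element.
\end{corollary}

To trivialize a deformation one has to produce vector fields. We therefore study the sheaf $\cF$ of matrix-valued functions on $X(w)$ which define vector fields tangent to $X(w)$. We order the matrix entries and show that the possible leading coefficients in each entry form the ideal of a reduced union of Schubert varieties. This union is read off from rectangles in the Bruhat pictures of Billey--Warrington \cite{BW}. It follows that, at an associated point of $\cT^1_{X(w)}$ of codimension at least four, the atom graph of Tsukerman--Williams \cite{TW} has so simple a shape that the singularity can be written down. Rectangles and the atom graph are also used by Aoki \cite{Aok}, to triangularize the Borel action on a conormal space.

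Section~\ref{sec:prelim} collects the facts we use about Schubert varieties, Bruhat intervals, and Bott--Samelson resolutions. In Section~\ref{sec:single}, we write $\cF$ as an intersection of simpler sheaves and study each of them on a suitable resolution. In Section~\ref{sec:leading}, we compute the leading coefficients and prove a Chinese remainder theorem for these sheaves.

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. There we first obtain the following global result.

\begin{theorem}\label{thm:tangent}
For every $w\in S_n$ and every dominant weight $\lambda$, the tangent sheaf of $X(w)$ satisfies
\[
H^i\big(X(w),\cT_{X(w)}\otimes\cL(\lambda)\big)=0\qquad\text{for all }i>0.
\]
\end{theorem}

Thus every locally trivial first-order deformation of $X(w)$ is trivial. If $w$ has no quadric point, the two theorems together show that the projective variety $X(w)$ has no nontrivial first-order deformations at all. For $X(w)=G/B$ and $\lambda=0$, Theorem~\ref{thm:tangent} is due to Bott \cite{Bott}. Kannan \cite{Kan} proved the analogous vanishing for the restriction of $\cT_{G/B}$ to $X(w)$, and Chary--Kannan--Parameswaran \cite{CKP} proved it for the tangent bundles of Bott--Samelson varieties of simply laced type.

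\begin{remark}
Theorem~\ref{thm:main} has the same form as the Woo--Yong conjecture on the non-Gorenstein locus, which is proved in a recent preprint of Dou \cite{Dou}. That paper shows that local divisor classes are detected at the generic singular points; we do not use its results. Rigidity in our sense is also different from the homological and Schur rigidity of Schubert classes studied, for instance, in \cite{DL}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions}

We fix $w\in S_n$ and put $X=X(w)$. Let $V=\C^n$, with basis $f_1,\dots,f_n$ and standard flag $E_p=\langle f_1,\dots,f_p\rangle$. We regard points of $G/B$ as flags $F_\bullet$ in $V$, and we identify $\g=\operatorname{Lie}(G)$ with $V\otimes V^*$. For $u\in S_n$ we abbreviate
\[
u_a=u^{-1}(a),\qquad \kappa_u(p,q)=\#\{a\leq p: u_a\leq q\}.
\]
Then $e_u$ is the flag $F_q=\langle f_a:u_a\leq q\rangle$. The cell $C(u)$ is given by the conditions $\dim(E_p\cap F_q)=\kappa_u(p,q)$, and $X(u)$ by the conditions $\dim(E_p\cap F_q)\geq\kappa_u(p,q)$. We write $\preceq$ for the Bruhat order and $\eta_u$ for the generic point of $X(u)$.

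Weights are elements of $\mathbb Z^n$, with standard basis $\eps_i$ and standard pairing. Put $\omega_i=\eps_1+\dots+\eps_i$ for $0\leq i\leq n$, and $\rho=\omega_1+\dots+\omega_{n-1}$. The line bundle $\cL(\lambda)=\bigotimes_i(F_i/F_{i-1})^{-\lambda_i}$ is nef if $\lambda$ is dominant.

By a \emph{Schubert ideal} we mean the ideal sheaf in $\cO_X$ of a reduced union of Schubert subvarieties of $X$, possibly empty. We use the following standard consequence of Frobenius splitting; see \cite{Ram} and \cite[Sections 1.2, 1.4, 1.6, 2.2]{BK}.

\begin{theorem}\label{thm:split}
A sum of Schubert ideals is a Schubert ideal. If $J$ is a Schubert ideal and $\lambda$ is dominant, then $H^i(X,J\otimes\cL(\lambda))=0$ for $i>0$.
\end{theorem}

In particular, Schubert ideals form a distributive lattice under sum and intersection.

For $v\preceq w$, the opposite cell through $e_v$ is the affine space of flags $g\cdot e_v$, where
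\begin{equation}\label{eq:chart}
g=1+\sum_{i<j,\ v_i<v_j}x_{ij}\,f_j\otimes f_i^*.
\end{equation}
Its intersection with $X$ is the \emph{Kazhdan--Lusztig variety} $Y(v,w)$. It is irreducible of dimension $\ell(w)-\ell(v)$, and $e_v$ has a neighborhood in $X$ isomorphic to $Y(v,w)\times C(v)$ \cite[Lemma A.4]{KL}. Let $t_{ij}$ be the transposition of $i$ and $j$. By Lakshmibai--Seshadri \cite{LSe}, the cotangent space of $Y(v,w)$ at the origin has as a basis the $x_{ij}$ with $t_{ij}v\preceq w$.

By a \emph{quadric cone} we mean a hypersurface $x_1y_1+\dots+x_ky_k=0$ in $\C^{2k}$ with $k\geq2$. We need the following part of the classification of generic singularities \cite{Cor,Man2}, in the language of \cite{WY}.

\begin{theorem}[Cortez, Manivel]\label{thm:generic}
If $X(v)$ is a component of the singular locus of $X$, then $Y(v,w)$ is a quadric cone or the cone of $k\times m$ matrices of rank at most one, with $k,m\geq2$. For any $v\preceq w$, the variety $Y(v,w)$ is a quadric cone if and only if $v$ is a quadric point of $w$.
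\end{theorem}

Hence the singular locus has codimension at least three, and its components of codimension three come from quadric points.

\subsection{Deformations}

Let $\cN$ be the normal sheaf of $X$ in $G/B$. It is reflexive, being the dual of the conormal sheaf. Since $X$ is reduced, there is an exact sequence
\[
0\to\cT_X\to\cT_{G/B}|_X\to\cN\to\cT^1_X\to0.
\]
The action of $G$ gives a surjection $\g\otimes\cO_X\to\cT_{G/B}|_X$. We define $\cF$ and $\cQ$ to be the kernel and the image of the composite $\g\otimes\cO_X\to\cN$. Thus $\cQ$ is torsion-free, and we have exact sequences
\begin{equation}\label{eq:Q}
0\to\cT_X\to\cT_{G/B}|_X\to\cQ\to0,\qquad 0\to\cQ\to\cN\to\cT^1_X\to0.
\end{equation}
All these sheaves are $B$-equivariant, so their associated points are of the form $\eta_v$.

For a coherent sheaf $\mathcal E$ on $X$, let $H^i_v(\mathcal E)$ be the local cohomology of the stalk $\mathcal E_{\eta_v}$ with support in the maximal ideal. Then $\eta_v$ is an associated point of $\mathcal E$ exactly when $H^0_v(\mathcal E)\neq0$. Since $X$ is normal and $\cN$ is reflexive,
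\begin{equation}\label{eq:depth}
H^0_v(\cT^1_X)\cong H^1_v(\cQ)\qquad\text{if }\ell(w)-\ell(v)\geq2.
\end{equation}

\subsection{Bruhat Pictures and the Atom Graph}

The \emph{dots} of $u$ are the points $(a,u_a)$. The Bruhat picture of $v\preceq w$ consists of the dots of $v$ and $w$, together with the nonnegative function $d_{v,w}=\kappa_v-\kappa_w$. If $i<j$ and $v_i<v_j$, then passing from $v$ to $t_{ij}v$ exchanges $v_i$ and $v_j$, and $d_{v,t_{ij}v}$ is the indicator function of the rectangle $[i,j)\times[v_i,v_j)$. So $t_{ij}v\preceq w$ if and only if $d_{v,w}$ is positive on this rectangle. Moreover, $t_{ij}v$ covers $v$ if and only if no dot of $v$ lies in the open rectangle $(i,j)\times(v_i,v_j)$.

\begin{definition}
The \emph{atom graph} $\cG(v,w)$ is the directed graph on $\{1,\dots,n\}$ with an edge $(i,j)$ whenever $i<j$, $t_{ij}v$ covers $v$, and $t_{ij}v\preceq w$.
\end{definition}

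Kodama--Williams \cite[Appendix]{KW} proved that the convex hull of the permutation vectors in a Bruhat interval is a generalized permutohedron; see also \cite{TW}. That is, its edges are parallel to roots, and its normal fan coarsens the fan of Weyl chambers. Inversion preserves the Bruhat order, so this applies to
\[
P(v,w)=\operatorname{conv}\{(u_1,\dots,u_n):v\preceq u\preceq w\}.
\]

\begin{lemma}\label{lem:polytope}
Let $v\preceq w$.
\begin{enumerate}
\item If $i<j$ and $v\prec t_{ij}v\preceq w$, then $\cG(v,w)$ has a directed path from $i$ to $j$.
\item The vector $(w_1-v_1,\dots,w_n-v_n)$ is a nonnegative combination of the vectors $\eps_i-\eps_j$, where $(i,j)$ runs over the edges of $\cG(v,w)$.
\item For $a\neq b$, there is an element $u$ of $[v,w]$ at which $u_a$ attains its maximum and $u_b$ attains its minimum on $[v,w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $(i,j)$ is not an edge, its open rectangle contains a dot $(m,v_m)$. The rectangles of $(i,m)$ and $(m,j)$ lie in that of $(i,j)$, so we may induct on $j-i$.

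(2) The vector of $v$ is a vertex of $P(v,w)$. An edge at this vertex is parallel to a root and ends at a permutation vector, so it ends at some $t_{ij}v\in[v,w]$ with $i<j$. Its direction is $\eps_i-\eps_j$. The polytope lies in the cone spanned by these edges, and we apply (1).

(3) The functionals $u\mapsto u_a$ and $u\mapsto-u_b$ lie in a common closed Weyl chamber, and hence in the normal cone of a common vertex.
\end{proof}

\subsection{Bott--Samelson Resolutions}

Let $w=s_1\cdots s_N$ be a reduced word, and let $\alpha_k$ be the simple root of its $k$th letter $s_k$. The Bott--Samelson variety $Z$ parametrizes chains of flags $E=F^0,F^1,\dots,F^N$ in which $F^k$ and $F^{k-1}$ may differ only in the step corresponding to $s_k$. Let $\pi:Z\to X$ send a chain to $F^N$, and let $D_k$ be the divisor where $F^k=F^{k-1}$.

We recall the following from \cite[Sections 2.2, 3.4]{BK}. The variety $Z$ is smooth, $\pi_*\cO_Z=\cO_X$, and $R^i\pi_*\cO_Z=0$ for $i>0$. The $D_k$ have simple normal crossings and form a basis of $\operatorname{Pic}Z$. Their complement is $\pi^{-1}(C(w))$, which maps isomorphically to $C(w)$. Writing line bundles additively when convenient, we have
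\begin{equation}\label{eq:canonical}
-K_Z\sim\pi^*\cL(\rho)+\sum_kD_k.
\end{equation}

Let $\cL_k(\lambda)$ be the pullback of $\cL(\lambda)$ along $F^k$. If $\alpha_k=\eps_h-\eps_{h+1}$, then $D_k$ is the zero divisor of the natural map $F^k_h/F^k_{h-1}\to F^{k-1}_{h+1}/F^{k-1}_h$. This gives $\cL_k(\lambda)\sim\cL_{k-1}(s_k\lambda)+\langle\lambda,\alpha_k\rangle D_k$. Iterating downwards and upwards from a fixed index $m$, we obtain
\begin{align}
\cL_m(\lambda)&\sim\sum_{k\leq m}\langle\lambda,\beta_k\rangle D_k,\label{eq:before}\\
\cL_m(\lambda)&\sim\sum_{k>m}\langle\lambda,\beta_k\rangle D_k+\pi^*\cL(s_N\cdots s_{m+1}\lambda).\label{eq:after}
\end{align}
Here $\beta_k=s_m\cdots s_{k+1}\alpha_k$ for $k\leq m$, and $\beta_k=s_{m+1}\cdots s_{k-1}\alpha_k$ for $k>m$. All the $\beta_k$ are positive roots, because the word is reduced.

\begin{lemma}\label{lem:KV}
Let $\psi$ be either $\pi$ or the map from $Z$ to a point, and let $\cM$ be a line bundle on $Z$. Suppose that $\cM-K_Z$ is $\mathbb Q$-linearly equivalent to the sum of a nef divisor, a $\mathbb Q$-Cartier divisor pulled back along $\psi$, and a divisor $\sum_kc_kD_k$ with $0<c_k\leq1$ for all $k$. Then $R^i\psi_*\cM=0$ for $i>0$.
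\end{lemma}

\begin{proof}
The class $\sum_m\cL_m(\rho)$ is ample, and by \eqref{eq:before} it is represented by a divisor $A=\sum_ka_kD_k$ with every $a_k>0$. For small rational $\delta>0$, the coefficients of $\sum_kc_kD_k-\delta A$ lie in $(0,1)$, and the sum of $\delta A$ and a nef divisor is ample. The Kawamata--Viehweg vanishing theorem \cite[Theorem 1-2-5]{KMM} now applies.
\end{proof}

\section{The Tangency Condition of an Ascending Pair}\label{sec:single}

In this section, we express $\cF$ as an intersection of sheaves $\cF_\tau$, one for each non-inversion of $w$. We then bound the codimension of the points where the quotient by a single $\cF_\tau$ has depth one.

\subsection{Defining the Sheaves}

\begin{definition}
An \emph{ascending pair} is a pair $\tau=(r',r)$ with $r'<r$ and $w_{r'}<w_r$. Let $\cK_r\subseteq V\otimes\cO_X$ be the sheaf of sections whose values on $C(w)$ lie in $E_{r-1}+F_{w_r-1}$. Let $\cK'_{r'}\subseteq V^*\otimes\cO_X$ be the sheaf of sections whose values on $C(w)$ annihilate $E_{r'}\cap F_{w_{r'}}$. We put
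\[
\cF_\tau=\cK_r\otimes V^*+V\otimes\cK'_{r'}\subseteq\g\otimes\cO_X,\qquad \cQ_\tau=(\g\otimes\cO_X)/\cF_\tau.
\]
\end{definition}

\begin{remark}\label{rem:duality}
Replace each flag by its flag of annihilators in $V^*$, with the ordered basis $f_n^*,\dots,f_1^*$. This identifies $X(w)$ with $X(w_0ww_0)$ and rotates all dots by a half turn. It preserves ascending pairs and exchanges the roles of $\cK$ and $\cK'$.
\end{remark}

Fix an ascending pair $\tau=(r',r)$, and partition $\{1,\dots,n\}$ into the sets
\begin{align*}
I_1&=\{b\leq r':w_b\leq w_{r'}\},& I_2&=\{1,\dots,r-1\}\setminus I_1,\\
I_3&=\{a\geq r:w_a<w_r\},& I_4&=\{r,\dots,n\}\setminus I_3.
\end{align*}
Let $\sigma$ be the permutation whose one-line notation lists $I_1,I_2,I_3,I_4$ in turn, each in increasing order. Suppose that $i<j$ and that $\sigma$ lists $j$ before $i$. Then $(j,i)$ lies in $I_1\times I_2$ or in $I_3\times I_4$, and in both cases $w_j<w_i$. So $w$ also lists $j$ before $i$. Hence $w$ has a reduced word whose first $m=\ell(\sigma)$ letters form a reduced word for $\sigma$.

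Let $Z$ be the Bott--Samelson variety of this word. Let $\cW_i\subseteq V\otimes\cO_Z$ be the subbundles making up the flag $F^m$, and put
\[
\cM_i=\cW_i/\cW_{i-1},\qquad j_0=|I_1|,\qquad i_0=n-|I_4|.
\]
Since $r'\in I_1$ and $r\in I_4$, we have $1\leq j_0\leq r-1\leq i_0<n$. At the point of $Z$ above $e_w$, the flag $F^m$ is $e_\sigma$. By $B$-equivariance, the following identities hold above $C(w)$:
\begin{gather}
\cW_{j_0}=E_{r'}\cap F_{w_{r'}},\qquad \cW_{r-1}=E_{r-1},\qquad \cW_{i_0}=E_{r-1}+F_{w_r-1},\label{eq:W1}\\
\cW_i=\cW_{i_0}\cap E_{\sigma(i)},\qquad\cW_{i-1}=\cW_{i_0}\cap E_{\sigma(i)-1}\qquad(r\leq i\leq i_0).\label{eq:W2}
\end{gather}
In particular, $\cW_{r-1}=E_{r-1}\otimes\cO_Z$ everywhere. Since $\pi_*\cO_Z=\cO_X$, we also have $\cK_r=\pi_*\cW_{i_0}$ and $\cK'_{r'}=\pi_*\cW_{j_0}^\perp$.

\subsection{A Vanishing Lemma}

We call a sheaf on $Z$ \emph{acyclic} if its higher direct images under $\pi$ vanish.

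\begin{lemma}\label{lem:acyclic}
If $j\leq r-1\leq i$, then $\cW_i$, $\cW_j^\perp$, and $\cW_i\otimes\cW_j^\perp$ are acyclic.
\end{lemma}

\begin{proof}
We first show that $\cM_i\otimes\cM_j^{-1}$ is acyclic whenever $j<r\leq i$. Put $\mu=\omega_{j-1}+\omega_i$, so that
\[
\cM_i\otimes\cM_j^{-1}=\cL_m(\eps_j-\eps_i)\sim\cL_m(\omega_j+\omega_{i-1})-\cL_m(\mu).
\]
For every $k$ we have $0\leq\langle\mu,\beta_k\rangle\leq2$. The permutation $\sigma$ preserves $\{1,\dots,r-1\}$. So for $k\leq m$, the root $\beta_k=\eps_p-\eps_q$ has either $p,q<r$ or $p,q\geq r$. It is then orthogonal to $\omega_i$ or to $\omega_{j-1}$, and $\langle\mu,\beta_k\rangle\leq1$.

Express $\cL_m(\mu)$ as $\frac23$ times \eqref{eq:before} plus $\frac13$ times \eqref{eq:after}. Every $D_k$ then appears with a coefficient in $[0,\frac23]$. By \eqref{eq:canonical}, up to a pullback from $X$,
\[
(\cM_i\otimes\cM_j^{-1})-K_Z\sim_{\mathbb Q}\cL_m(\omega_j+\omega_{i-1})+\sum_kc_kD_k,\qquad\tfrac13\leq c_k\leq1.
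\]
So $\cM_i\otimes\cM_j^{-1}$ is acyclic by Lemma~\ref{lem:KV}.

The bundles $\cM_i\otimes E_{r-1}^*$ and $(V/E_{r-1})\otimes\cM_j^{-1}$ are filtered by such line bundles. Hence $\cM_i$ is acyclic for $i\geq r$, and $\cM_j^{-1}$ is acyclic for $j<r$. Finally, for $j\leq r-1\leq i$, the bundle $\cW_i$ is filtered by a trivial bundle and some $\cM_{i'}$ with $i'\geq r$, while $\cW_j^\perp$ is filtered by a trivial bundle and some $\cM_{j'}^{-1}$ with $j'<r$. The lemma follows.
\end{proof}

\begin{corollary}\label{cor:intersection}
For each ascending pair, $\cQ_\tau\cong\pi_*\big((V/\cW_{i_0})\otimes\cW_{j_0}^*\big)$. Moreover, $\cF=\bigcap_\tau\cF_\tau$.
\end{corollary}

\begin{proof}
On $Z$ there is an exact sequence
\[
0\to\cW_{i_0}\otimes\cW_{j_0}^\perp\to(\cW_{i_0}\otimes V^*)\oplus(V\otimes\cW_{j_0}^\perp)\to\g\otimes\cO_Z\to(V/\cW_{i_0})\otimes\cW_{j_0}^*\to0.
\]
Its first three terms are acyclic, so it remains exact after applying $\pi_*$. This proves the first claim and shows that $\cQ_\tau$ is torsion-free.

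Both $\cF$ and $\bigcap_\tau\cF_\tau$ are now $B$-stable subsheaves with torsion-free quotient, so it suffices to compare their fibers at $e_w$. The fiber of $\cF$ is $\mathfrak b+w\mathfrak bw^{-1}$, where $\mathfrak b=\operatorname{Lie}(B)$. It is spanned by the $f_a\otimes f_b^*$ such that $(b,a)$ is not an ascending pair. The fiber of $\cF_{(r',r)}$ is spanned by all $f_a\otimes f_b^*$ except those with
\[
b\leq r',\qquad w_b\leq w_{r'},\qquad a\geq r,\qquad w_a\geq w_r.
\]
Every pair $(b,a)$ excluded in this way is ascending, and $(r',r)$ itself is excluded. So the fibers agree.
\end{proof}

\subsection{Depth}

\begin{proposition}\label{prop:depth}
If $v\preceq w$ and $\ell(w)-\ell(v)\geq4$, then $H^1_v(\cQ_\tau)=0$.
\end{proposition}

\begin{proof}
Let $\widetilde Z\to Z$ be the bundle whose fiber consists of a line in $\cW_{i_0}^\perp$ and a line in $\cW_{j_0}$. Let $\Lambda$ be the normalization of the image of $\widetilde Z$ in $X\times\PP(V^*)\times\PP(V)$, and let $\phi:\Lambda\to X$ be the projection. The map $\widetilde Z\to\Lambda$ is proper and birational, so Corollary~\ref{cor:intersection} gives $\cQ_\tau\cong\phi_*\cO_\Lambda(1,1)$.

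We claim that no prime divisor $\Theta\subset\Lambda$ has $\phi(\Theta)=X(v)$. Granting this, the fiber over $\eta_v$ has codimension at least two in the normal scheme $\Lambda\times_X\operatorname{Spec}\cO_{X,\eta_v}$. Sections of $\cO_\Lambda(1,1)$ extend across this fiber, and so $H^1_v(\cQ_\tau)=0$.

Suppose that such a $\Theta$ exists. Its strict transform in $\widetilde Z$ is a prime divisor lying over $\bigcup_kD_k$. It is therefore the preimage of some $D_k$, and $\pi(D_k)=X(v)$. Deleting the $k$th letter from the reduced word gives a permutation $tw\prec w$, where $t$ is a transposition, and $e_{tw}\in\pi(D_k)$. Hence $tw\preceq v$, and
\[
d_{v,w}\leq d_{tw,w}\leq1.
\]
By \eqref{eq:W1}, the fiber of $\phi$ over a flag $F$ maps finitely to
\[
\PP\big((E_{r-1}+F_{w_r-1})^\perp\big)\times\PP\big(E_{r'}\cap F_{w_{r'}}\big),
\]
and it equals this product if $F\in C(w)$. On passing from $C(w)$ to $C(v)$, the dimension of each factor increases by a value of $d_{v,w}$, so by at most one. Therefore
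\[
\dim\Lambda-1=\dim\Theta\leq\ell(v)+\big(\dim\Lambda-\ell(w)\big)+2.
\]
This says that $\ell(w)-\ell(v)\leq3$, a contradiction.
\end{proof}

\section{Leading Coefficients of Vector Fields}\label{sec:leading}

In this section, we compute the ideals of leading coefficients, first for the sheaves $\cK_r$, then for sums of two sheaves $\cF_\tau$, and finally for $\cF$.

\subsection{Vectors}

The next proof takes limits along torus-stable curves, in the manner of the Peterson translates of \cite{CK}.

\begin{lemma}\label{lem:values}
Let $u\preceq w$, $a\geq r$, and $u_a\geq w_r$. Then the $a$th coordinate of every local section of $\cK_r$ vanishes at $e_u$.
\end{lemma}

\begin{proof}
Put $c=w_r$. Let $\Xi\subseteq X\times V^*$ be the set of pairs $(x,\xi)$ such that $\xi$ annihilates the value at $x$ of every local section of $\cK_r$. It is closed and $B$-stable, and its fiber $\Xi_u$ over $e_u$ is a linear subspace. We prove by descending induction on $u$ that $f_a^*\in\Xi_u$ for all $a\geq r$ with $u_a\geq c$. For $u=w$ this holds by the definition of $\cK_r$.

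Let $u\neq w$, so that $\cG(u,w)$ has an edge. We claim that some edge $(i,j)$ fails the condition
\begin{equation}\label{eq:bad}
j=a,\qquad i<r,\qquad u_i<c.
\end{equation}
Suppose that every edge satisfies \eqref{eq:bad}. By Lemma~\ref{lem:polytope}(2), we have $w_a<u_a$, and $w_k=u_k$ whenever $k\neq a$ is not the source of an edge. Let $k$ be the index with $u_k=c$. By \eqref{eq:bad}, neither $k$ nor $r$ is a source. If $k=a$, then $w_a<c$, so $r\neq a$ and $u_r=w_r=c$; this gives $r=k=a$, which is absurd. So $k\neq a$, whence $w_k=c$ and $k=r$. But then $(r,c)$ is a dot of $u$ with $i<r<a$ and $u_i<c<u_a$ for every edge $(i,a)$. This is impossible, since $t_{ia}u$ covers $u$. The claim follows.

Choose an edge $(i,j)$ which fails \eqref{eq:bad}, and put $u'=t_{ij}u$, so that $u'_i=u_j$ and $u'_j=u_i$. For $y\in\C$, let $g_y=1+yf_i\otimes f_j^*\in B$. As $y\to\infty$, the point $g_ye_{u'}$ tends to $e_u$. The element $g_y$ sends $f_i^*$ to $f_i^*-yf_j^*$ and fixes the other $f_k^*$. We apply the induction hypothesis to $u'$ in three cases.
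\begin{enumerate}
\item Suppose that $a\notin\{i,j\}$, or that $a=j$ and $u_i\geq c$. Then $f_a^*\in\Xi_{u'}$, and $g_y$ fixes $f_a^*$.
\item Suppose that $a=i$. Then $f_i^*$ and $f_j^*$ both lie in $\Xi_{u'}$, and $g_y$ preserves their span.
\item Suppose that $a=j$ and $i\geq r$. Then $f_i^*\in\Xi_{u'}$, and the line spanned by $g_yf_i^*$ tends to the line spanned by $f_a^*$.
\end{enumerate}
In each case $f_a^*\in\Xi_u$, because $\Xi$ is closed and $B$-stable.
\end{proof}

Let $J_a(\cK_r)\subseteq\cO_X$ be the ideal of $a$th coordinates of those sections of $\cK_r$ whose later coordinates vanish. Let $J_b(\cK'_{r'})$ be the ideal of $b$th coordinates of those sections of $\cK'_{r'}$ whose earlier coordinates vanish. For a set $A$ of permutations below $w$, let $I(A)$ be the Schubert ideal of $\bigcup_{u\in A}X(u)$.

\begin{proposition}\label{prop:vectors}
Let $(r',r)$ be an ascending pair. Then $J_a(\cK_r)=\cO_X$ for $a<r$, and $J_b(\cK'_{r'})=\cO_X$ for $b>r'$. For $a\geq r$ and $b\leq r'$,
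\[
J_a(\cK_r)=I(\{u\preceq w:u_a\geq w_r\}),\qquad J_b(\cK'_{r'})=I(\{u\preceq w:u_b\leq w_{r'}\}).
\]
\end{proposition}

\begin{proof}
By Remark~\ref{rem:duality}, it suffices to treat $J=J_a(\cK_r)$. If $a<r$, then $f_a$ is a section of $\cK_r$. Suppose that $a\geq r$, and put $A=\{u\preceq w:u_a\geq w_r\}$. The ideal $J$ is $B$-stable, so Lemma~\ref{lem:values} gives $J\subseteq I(A)$. If $a\in I_4$, then $w\in A$ and both ideals are zero. We may therefore assume that $a\in I_3$, say $a=\sigma(i)$ with $r\leq i\leq i_0$. It remains to show that $J$ is radical and that its zero set lies in $\bigcup_{u\in A}X(u)$.

For $r\leq h\leq i_0$, the identities \eqref{eq:W2} imply that $\cW_h\subseteq E_{\sigma(h)}$ and $\cW_{h-1}\subseteq E_{\sigma(h)-1}$ on all of $Z$. So $f_{\sigma(h)}^*$ induces a map $\cM_h\to\cO_Z$, which is an isomorphism above $C(w)$. Let $\Gamma_h$ be its zero divisor. Then $\sum_h\Gamma_h$ is supported on the $D_k$, and its class is $(\det\cW_{i_0})^{-1}=\cL_m(\omega_{i_0})$. Since the $D_k$ are independent in $\operatorname{Pic}Z$, formula \eqref{eq:before} gives
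\[
\sum_{h=r}^{i_0}\Gamma_h=\sum_{k\leq m}\langle\omega_{i_0},\beta_k\rangle D_k.
\]
Every coefficient on the right is $0$ or $1$. Hence the $\Gamma_h$ are reduced, and no two share a component.

By \eqref{eq:W2}, we have $\cK_r\cap(E_a\otimes\cO_X)=\pi_*\cW_i$. Push forward the sequence
\[
0\to\cW_{i-1}\to\cW_i\xrightarrow{\ f_a^*\ }\cO_Z(-\Gamma_i)\to0.
\]
By Lemma~\ref{lem:acyclic}, we obtain $J=\pi_*\cO_Z(-\Gamma_i)$. This is the radical ideal of $\pi(\Gamma_i)$.

Let $z$ be a general point of a component of $\Gamma_i$. It lies on no $\Gamma_h$ with $h>i$. So at $z$, a vector of $\cW_h\setminus\cW_{h-1}$ with $i<h\leq i_0$ has a nonzero coordinate in position $\sigma(h)>a$. Thus, at $z$,
\[
\cW_{i_0}\cap E_a=\cW_i\subseteq E_{a-1}.
\]
By \eqref{eq:W1}, we have $F_{w_r-1}\subseteq\cW_{i_0}$ on all of $Z$. Hence the flag $\pi(z)$ satisfies $F_{w_r-1}\cap E_a=F_{w_r-1}\cap E_{a-1}$. This means that it lies in a cell $C(u)$ with $u_a\geq w_r$, as required.
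\end{proof}

\subsection{Matrices}

We order the matrix positions by declaring $(a_1,b_1)<(a,b)$ if $a_1<a$, or if $a_1=a$ and $b_1>b$. For $\gamma=(a,b)$, let $\g_{\leq\gamma}\subseteq\g$ be the span of the $f_{a_1}\otimes f_{b_1}^*$ with $(a_1,b_1)\leq\gamma$. These subspaces form a $B$-stable flag in $\g$.

\begin{definition}
For a coherent subsheaf $\mathcal E\subseteq\g\otimes\cO_X$, the \emph{leading ideal} $J_\gamma(\mathcal E)$ is the ideal of $\gamma$-entries of sections of $\mathcal E\cap(\g_{\leq\gamma}\otimes\cO_X)$. For an ascending pair $\tau=(r',r)$ and a position $\gamma=(a,b)$, we put
\[
A_\gamma(\tau)=\{u\preceq w:\ b\leq r',\ \ u_b\leq w_{r'},\ \ a\geq r,\ \ u_a\geq w_r\}.
\]
\end{definition}

The sheaf $\mathcal E$ has a filtration with quotients $J_\gamma(\mathcal E)$, and $(\g\otimes\cO_X)/\mathcal E$ has a filtration with quotients $\cO_X/J_\gamma(\mathcal E)$. In the Bruhat picture of $(u,w)$, the condition $u\in A_\gamma(\tau)$ says that the closed rectangle $[b,a]\times[u_b,u_a]$ contains both dots of $w$ indexed by $\tau$.

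For instance, $w=[3,4,1,2]$ has the ascending pairs $\tau=(1,2)$ and $\tau'=(3,4)$. For $\gamma=(4,1)$, the set $A_\gamma(\tau)\cap A_\gamma(\tau')$ is given by $u_1=1$ and $u_4=4$. Its largest element is the quadric point $[1,3,2,4]$.

\begin{proposition}\label{prop:pairs}
For all ascending pairs $\tau,\tau'$ and all positions $\gamma$,
\[
J_\gamma(\cF_\tau+\cF_{\tau'})=J_\gamma(\cF_\tau)+J_\gamma(\cF_{\tau'})=I\big(A_\gamma(\tau)\cap A_\gamma(\tau')\big).
\]
In particular, $J_\gamma(\cF_\tau)=I(A_\gamma(\tau))$.
\end{proposition}

\begin{proof}
Write $\tau=(r',r)$, $\tau'=(q',q)$, $\gamma=(a,b)$, and $A=A_\gamma(\tau)\cap A_\gamma(\tau')$. Put
\[
J=J_a(\cK_r)+J_b(\cK'_{r'})+J_a(\cK_q)+J_b(\cK'_{q'}).
\]
We have inclusions
\[
J\subseteq J_\gamma(\cF_\tau)+J_\gamma(\cF_{\tau'})\subseteq J_\gamma(\cF_\tau+\cF_{\tau'})\subseteq I(A).
\]
The first follows by considering sections of the form $x\otimes f_b^*$ and $f_a\otimes\xi$, and the second is clear. For the third, let $u\in A$. By Lemma~\ref{lem:values} and its dual, the $\gamma$-entry of every section of $\cF_\tau+\cF_{\tau'}$ vanishes at $e_u$. The leading ideal is $B$-stable, so it vanishes on $X(u)$.

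By Proposition~\ref{prop:vectors} and Theorem~\ref{thm:split}, $J$ is a Schubert ideal. So it suffices to show that, if $J$ vanishes at $e_v$, then $v\preceq u$ for some $u\in A$. By Proposition~\ref{prop:vectors}, we have $a\geq r,q$ and $b\leq r',q'$, and
\[
\max_{u\in[v,w]}u_a\geq\max(w_r,w_q),\qquad\min_{u\in[v,w]}u_b\leq\min(w_{r'},w_{q'}).
\]
By Lemma~\ref{lem:polytope}(3), a single $u\in[v,w]$ attains both extrema. This $u$ lies in $A$.
\end{proof}

\subsection{A Chinese Remainder Theorem}

Put $\cQ_{\tau,\tau'}=(\g\otimes\cO_X)/(\cF_\tau+\cF_{\tau'})$. We can now assemble the sheaves $\cF_\tau$.

\begin{theorem}\label{thm:CRT}
For every position $\gamma$, we have $J_\gamma(\cF)=I\big(\bigcup_\tau A_\gamma(\tau)\big)$. Moreover, the sequence
\begin{equation}\label{eq:CRT}
0\to\cQ\to\bigoplus_\tau\cQ_\tau\to\bigoplus_{\tau,\tau'}\cQ_{\tau,\tau'},
\end{equation}
whose last map takes differences, is exact.
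\end{theorem}

\begin{proof}
We work with sections over an affine open subset of $X$. Suppose that we are given $\theta_\tau\in\g_{\leq\gamma}\otimes\cO_X$ with $\theta_\tau-\theta_{\tau'}\in\cF_\tau+\cF_{\tau'}$ for all $\tau,\tau'$. We claim that there is a $\theta\in\g_{\leq\gamma}\otimes\cO_X$ with $\theta-\theta_\tau\in\cF_\tau$ for all $\tau$. We claim further that, if all the $\theta_\tau$ have the same $\gamma$-entry, then $\theta$ can be chosen with this $\gamma$-entry.

We induct on $\gamma=(a,b)$. Let $h_\tau$ be the $\gamma$-entry of $\theta_\tau$, and put $J_\tau=J_\gamma(\cF_\tau)$. By Proposition~\ref{prop:pairs}, we have $h_\tau-h_{\tau'}\in J_\tau+J_{\tau'}$. There is then a function $h$ with $h-h_\tau\in J_\tau$ for all $\tau$. Indeed, if $h$ satisfies these congruences for $\tau$ in a set $S$, then distributivity gives
\[
h-h_{\tau'}\in\bigcap_{\tau\in S}(J_\tau+J_{\tau'})=\Big(\bigcap_{\tau\in S}J_\tau\Big)+J_{\tau'},
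\]
so $h$ can be corrected to satisfy the congruence for $\tau'$ as well. If all the $h_\tau$ are equal, we take $h$ to be their common value.

Choose $\zeta_\tau\in\cF_\tau\cap(\g_{\leq\gamma}\otimes\cO_X)$ with $\gamma$-entry $h_\tau-h$, and put
\[
\theta'_\tau=\theta_\tau-\zeta_\tau-h\,f_a\otimes f_b^*.
\]
The $\theta'_\tau$ satisfy the same compatibility condition and are supported in positions before $\gamma$. Let $\theta'$ be a solution for them given by the induction hypothesis, with $\theta'=0$ if $\gamma$ is the first position. Then $\theta=\theta'+h\,f_a\otimes f_b^*$ proves both claims.

The first claim, for the last position $\gamma$, is the exactness of \eqref{eq:CRT} in the middle. Exactness on the left is Corollary~\ref{cor:intersection}. Finally, given $h\in\bigcap_\tau J_\tau$, choose $\theta_\tau\in\cF_\tau\cap(\g_{\leq\gamma}\otimes\cO_X)$ with $\gamma$-entry $h$. The second claim gives a section of $\cF\cap(\g_{\leq\gamma}\otimes\cO_X)$ with $\gamma$-entry $h$. Hence $J_\gamma(\cF)=\bigcap_\tau J_\tau=I\big(\bigcup_\tau A_\gamma(\tau)\big)$.
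\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

In this section, we deduce the results of the introduction from Theorem~\ref{thm:CRT}. We treat the tangent sheaf first, then describe a family of Kazhdan--Lusztig varieties, and finally show that every associated point of $\cT^1_X$ of codimension at least four belongs to this family.

\subsection{Cohomology of the Tangent Sheaf}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
The bundle $\cT_{G/B}$ is filtered by the line bundles $\cL(\alpha)$, where $\alpha$ runs over the positive roots. In type $A$, each weight $\lambda+\alpha+\rho$ is dominant. By \eqref{eq:canonical} and Lemma~\ref{lem:KV}, the pullback of $\cL(\lambda+\alpha)$ to a Bott--Samelson resolution has no higher cohomology. The same is then true on $X$. So $\cT_{G/B}|_X\otimes\cL(\lambda)$ has no higher cohomology.

By Theorem~\ref{thm:CRT}, the sheaf $\cF$ is filtered by Schubert ideals. By Theorem~\ref{thm:split}, neither $\cF\otimes\cL(\lambda)$ nor $\g\otimes\cL(\lambda)$ has higher cohomology on $X$. Hence $\cQ\otimes\cL(\lambda)$ has no higher cohomology, and its global sections lift to $\g\otimes\cL(\lambda)$. They therefore lift to $\cT_{G/B}|_X\otimes\cL(\lambda)$. The theorem follows from the first sequence in \eqref{eq:Q}.
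\end{proof}

\subsection{A Preliminary Lemma}

\begin{lemma}\label{lem:slice}
Let $v\preceq w$, and let $b<a$ with $v_b<v_a$. Suppose that every edge of $\cG(v,w)$ starts at $b$ or ends at $a$. Then $Y(v,w)$ is a product of an affine space and a possibly empty collection of quadric cones, with $e_v$ corresponding to the origin.
\end{lemma}

\begin{proof}
Put $Y=Y(v,w)$. No edge ends at $b$ or starts at $a$, so every directed path with more than one edge has the form $b\to m\to a$. Let $M$ be the set of middle vertices of these paths. The open rectangle of an edge $(b,m)$ contains no dot of $v$, so $v_m$ is a decreasing function of $m\in M$.

We use the coordinates \eqref{eq:chart}, and call $x_{ij}$ an \emph{edge coordinate} if $(i,j)$ is an edge. The axis of an edge coordinate lies in $X(t_{ij}v)\subseteq X$. Since $Y$ is irreducible, no monomial in the edge coordinates vanishes identically on $Y$.

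The diagonal torus grades $\C[Y]$, with $x_{ij}$ in degree $\eps_i-\eps_j$. By the graded Nakayama lemma, $\C[Y]$ is generated by the $x_{ij}$ with $t_{ij}v\preceq w$. By Lemma~\ref{lem:polytope}(1), every degree occurring in $\C[Y]$ is then a sum of degrees of edge coordinates. So $x_{ij}$ vanishes on $Y$ unless there is a directed path from $i$ to $j$. Thus $Y$ lies in the coordinate subspace $H$ whose coordinates are the edge coordinates and $x_{ba}$.

We now restrict the rank conditions to $H$. For a pair $(p,q)$, put
\[
P_1=\{i\leq p:v_i\leq q\},\quad P_2=\{i>p:v_i\leq q\},\quad P_3=\{i>p:v_i>q\}.
\]
For the flag $g\cdot e_v$, the dimension of $E_p\cap F_q$ is the nullity of the submatrix of $g$ with rows $P_2\cup P_3$ and columns $P_1\cup P_2$. The block $g_{P_2P_2}$ is unitriangular. So $Y$ is the locus in $H$ where, for all $(p,q)$, the Schur complement
\[
\Sigma=g_{P_3P_1}-g_{P_3P_2}\,g_{P_2P_2}^{-1}\,g_{P_2P_1}
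\]
satisfies $\rank\Sigma\leq d_{v,w}(p,q)$. The $(j,i)$ entry of $\Sigma$ is a signed sum over paths from $i$ to $j$ with interior vertices in $P_2$. On $H$, the $(a,b)$ entry, if present, is therefore
\[
h_{M'}=x_{ba}-\sum_{m\in M'}x_{bm}x_{ma},\qquad M'=M\cap P_2.
\]
Every other nonzero entry is an edge coordinate lying in row $a$ or in column $b$. Hence every nonzero minor of $\Sigma$, other than the entry $h_{M'}$, is up to sign a monomial in the edge coordinates. Such a minor cannot be one of those required to vanish on $Y$. It follows that $Y$ is the zero set in $H$ of some of the polynomials $h_{M'}$.

If none of them occurs, then $Y=H$. Otherwise, note that each $M'=\{m\in M:m>p,\ v_m\leq q\}$ is a final segment of $M$, because $v_m$ is decreasing. So the sets which occur form a chain $M_0\subsetneq\dots\subsetneq M_k$. After eliminating $x_{ba}$ by means of $h_{M_0}$, we are left with the equations
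\[
\sum_{m\in M_i\setminus M_{i-1}}x_{bm}x_{ma}=0\qquad(1\leq i\leq k)
\]
in disjoint sets of variables. None of these is a monomial, so each defines a quadric cone.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the neighborhood $Y(v,w)\times C(v)$ of $e_v$, the sheaf $\cT^1_X$ is the pullback of $\cT^1_{Y(v,w)}$. So $\eta_v$ is an associated point of $\cT^1_X$ if and only if the origin is an associated point of $\cT^1_{Y(v,w)}$. For a quadric cone, $\cT^1$ is the residue field of the origin. Thus every quadric point gives an associated point.

Conversely, let $\eta_v$ be an associated point of $\cT^1_X$. Then $X$ is singular at $e_v$. By Theorem~\ref{thm:generic}, we have $\ell(w)-\ell(v)\geq3$, and $v$ is a quadric point if equality holds. Assume from now on that $\ell(w)-\ell(v)\geq4$.

By \eqref{eq:depth}, we have $H^1_v(\cQ)\neq0$. Let $\mathcal R$ be the cokernel of $\cQ\to\bigoplus_\tau\cQ_\tau$. By Proposition~\ref{prop:depth}, the connecting map $H^0_v(\mathcal R)\to H^1_v(\cQ)$ is surjective, so $\eta_v$ is an associated point of $\mathcal R$. By \eqref{eq:CRT}, it is an associated point of some $\cQ_{\tau,\tau'}$. By Proposition~\ref{prop:pairs}, this sheaf is filtered by the structure sheaves of the reduced schemes
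\[
\bigcup_{u\in A_\gamma(\tau)\cap A_\gamma(\tau')}X(u).
\]
Hence $v$ is a maximal element of $A=A_\gamma(\tau)\cap A_\gamma(\tau')$ for some position $\gamma=(a,b)$. In particular, $b<a$ and $v_b<v_a$.

The set $A$ is defined by a lower bound on $u_a$ and an upper bound on $u_b$. If $(i,j)$ is an edge of $\cG(v,w)$, then passing from $v$ to $t_{ij}v$ increases $v_i$, decreases $v_j$, and changes nothing else. Since $t_{ij}v\notin A$, we must have $i=b$ or $j=a$. By Lemma~\ref{lem:slice},
\[
Y(v,w)\cong\mathbb A^{d}\times Y_1\times\dots\times Y_k
\]
for some quadric cones $Y_i$. This is a complete intersection, so its $\cT^1$ is the cokernel of its Jacobian matrix. That cokernel is the direct sum, over $i$, of the structure sheaves of the irreducible subvarieties obtained by replacing the factor $Y_i$ by its origin. The origin of $Y(v,w)$ is an associated point only if one of these subvarieties is a point, that is, only if $d=0$ and $k=1$. So $Y(v,w)$ is a quadric cone, and $v$ is a quadric point by Theorem~\ref{thm:generic}.

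The support of a coherent sheaf is the closure of its set of associated points, which gives the criterion for rigidity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Among the cones in Theorem~\ref{thm:generic}, the hypersurfaces are exactly the quadric cones. So Theorem~\ref{thm:main} says that the support of $\cT^1_X$ is the union of the singular components along which $X$ generically has a hypersurface singularity. This statement is local in the smooth topology, since $\cT^1$ commutes with smooth pullback. It therefore holds for every variety whose singularities are smoothly equivalent to those of type $A$ Schubert varieties. Kazhdan--Lusztig varieties have this property, and so do orbit closures of type $A$ quivers, by Bobi\'nski--Zwara \cite{BZ}.

The matrix Schubert variety of $u$ is the closure of $B^-uB$ in the space of $n\times n$ matrices, where $B^-$ is the lower triangular group. The map sending an element of $\GL_{2n}$ to its upper left $n\times n$ block is smooth and surjective. By Fulton's rank conditions \cite{Ful}, the preimage of the matrix Schubert variety is the closure of $B^-(u\times1_n)B$ in $\GL_{2n}$. After left translation by $w_0$, this is a principal $B$-bundle over $X(w_0(u\times1_n))$. Both assertions about matrix Schubert varieties follow.
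\end{proof}

\begin{remark}
Suppose that $w$ avoids $45312$; this is the case when $X(w)$ is the preimage of a Schubert variety in a Grassmannian. Then every quadric point has codimension three, so $X(w)$ is rigid at a point exactly when its singular locus has codimension at least four there. The same holds for toric matrix Schubert varieties, because a quadric cone of dimension at least five is factorial and singular, and so cannot be a transverse singularity of a toric variety. This agrees with the criterion of Portakal \cite{Por} in terms of three-dimensional faces. In general codimension three does not suffice: $X(45312)$ is not rigid along its singular locus, which has codimension five.
\end{remark}

\begin{remark}
By Theorem~\ref{thm:tangent} and the local-to-global spectral sequence, the space $\operatorname{Ext}^1(\Omega_X,\cO_X)$ of first-order deformations of the projective variety $X$ is $H^0(X,\cT^1_X)$. By Theorem~\ref{thm:main}, such a deformation is trivial as soon as it is trivial at $\eta_u$ for every quadric point $u$. We do not determine here which deformations of the quadric singularities extend to all of $X$.
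\end{remark}

\end{document}
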